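\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Generalized strongly normal extensions do not control differential Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\begin{document}
\maketitle

\begin{abstract}
Chatzidakis and Pillay showed that, for several commuting derivations, closure under generalized Picard-Vessiot extensions does not force the differential Galois cohomology of linear differential algebraic groups to be trivial. We show that closure under \emph{all} generalized strongly normal extensions does not force it either, even when combined with their hypotheses and with the solvability of linear equations up to any fixed order. For two derivations we prove that the cohomology is trivial exactly when the field is algebraically closed, has no proper Picard-Vessiot extension in the classical sense, and every nonzero linear differential operator is surjective on it. For three or more derivations this criterion fails.
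\end{abstract}

\section{Introduction}
We consider differential fields $(K,\Delta)$ of characteristic $0$ with commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$, and the following property:
\begin{quote}
(T) $H^1_\Delta(K,G)=\{1\}$ for all linear differential algebraic groups $G$ over $K$.
\end{quote}
For $m=1$, Pillay \cite{Pi} proved that (T) holds iff $K$ is algebraically closed and has no proper Picard-Vessiot ($PV$) extension. So (T) is then a matter of having no Galois extensions.

Chatzidakis and Pillay \cite{CP} looked for a similar description when $m>1$. Their negative result (Proposition 4.4 there) is that (T) can fail for an algebraically closed field which is very strongly closed under generalized $PV$ extensions. The group is the heat variety $\delta_1y=\delta_2^2y$. Their positive result (Proposition 4.5) is that an algebraically closed field has (T) iff it is \emph{strongly} closed under generalized strongly normal extensions of linear type. Despite its name, this last condition asks directly that all definable cosets in $GL_n$ have rational points, and they describe the result as close to tautological. Minchenko and Ovchinnikov \cite{MO} proved that (T) holds iff $K$ is algebraically closed, solves all consistent generalized $PV$ systems, and solves all consistent systems of linear differential equations in one unknown. The difference case, also raised in \cite{CP}, has since been treated by Bachmayr and Wibmer \cite{BW}.

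These results leave open whether (T) follows from the absence of Galois extensions, once the full generalized strongly normal theory (\cite{LSP}, see also \cite{LSM}) is allowed. They also leave open how many linear systems one has to test in \cite{MO}. Our main result is the following.

\begin{Theorem}\label{main}
Let $m\geq 2$ and $r\geq 1$. There is a countable algebraically closed $\Delta$-field $K$ such that:
\begin{enumerate}
\item[(i)] $K$ has no proper generalized strongly normal extension, of linear type or not;
\item[(ii)] $K$ is very strongly closed under generalized $PV$ extensions;
\item[(iii)] $H^1_\Delta(K,H)=\{1\}$ for every $K$-definable subgroup $H$ of the additive group which is killed by a nonzero operator in $K[\Delta]$ of order at most $r$;
\item[(iv)] if $m\geq 3$, every nonzero operator in $K[\Delta]$ is surjective on $K$;
\end{enumerate}
but $H^1_\Delta(K,G)\neq\{1\}$ for some $K$-definable subgroup $G$ of the additive group, of $U$-rank $\omega$.
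\end{Theorem}

The counterexample of \cite{CP} provides (ii). By (i), the word ``strongly'' cannot be removed from the positive result of \cite{CP}. By (iii), no bound on the order can be imposed in \cite{MO}. The restriction on $m$ in (iv) is necessary, because for two derivations the criterion of \cite{MO} can be sharpened.

\begin{Theorem}\label{two}
Let $m=2$. Then $K$ has (T) iff $K$ is algebraically closed, has no proper $PV$ extension in the classical sense, and every nonzero operator in $K[\Delta]$ is surjective on $K$.
\end{Theorem}

As in \cite{CP}, we build $K$ while omitting a type by means of orthogonality. But the type must now escape every Galois extension, so we use a strongly minimal set $V$ with no structure at all. The main work is to tie $V$ to a principal homogeneous space ($PHS$) $W$ for a vector group, in such a way that every point of $W$ of finite transcendence degree produces a point of $V$. This is done in Section 3. The base field is the function field of the moduli space of pointed curves with formal coordinates. We use the action of formal vector fields on this space, due to Kontsevich \cite{Ko} and Beilinson and Schechtman \cite{BS}. Our derivations are sums of Schiffer variations, which are familiar in the theory of Gibbons-Tsarev systems (see \cite{Od}). Theorem \ref{main} is proved in Section 4 and Theorem \ref{two} in Section 5.

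\section{Preliminaries}
We work in a saturated model $\calu$ of $DCF_{0,m}$, with field of absolute constants $\calc$. This theory is $\omega$-stable and eliminates quantifiers and imaginaries, and independence is algebraic independence of the generated differential fields \cite{McG}. For stability theory see \cite{GST}. We write $K^{\rm diff}$ for a differential closure of $K$, $K\Delta$ for the $K$-span of $\Delta$, and $K[\Delta]$ for the Noetherian ring of linear differential operators over $K$.

Let $X$ be a $K$-definable set and $b$ a finite tuple. The extension $L=K\langle b\rangle$ is \emph{$X$-strongly normal} if all realizations of $\tp(b/K)$ lie in $L\langle X\rangle$, and $L\cap K\langle X\rangle=K$. It is \emph{generalized strongly normal} if this holds for some $X$. A \emph{field of constants} is a proper definable subfield of $\calu$.

\begin{Fact}\label{cp} (\cite{CP}, Remark 3.2, Corollary 2.3 and Fact 2.2.)
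\begin{enumerate}
\item If $K\langle b\rangle$ is $X$-strongly normal over $K$, then $\tp(b/K)$ is isolated, and $b$ is independent over $K$ from every tuple from $X$.
\item Each $K$-definable field of constants is the common kernel of finitely many elements of $K\Delta$.
\item If $K$ is differentially closed, every nonzero element of $K\Delta$ belongs to a commuting basis of $K\Delta$.
\end{enumerate}
\end{Fact}

Following \cite{CP}, $K$ is \emph{very strongly closed under generalized $PV$ extensions} if the following holds for each field of constants $C$ defined by $D_1,\ldots,D_s\in K\Delta$: we have $C(K)=C(K^{\rm diff})$, and each matrix system $D_iZ=A_iZ$ ($1\leq i\leq s$) over $K$ with an invertible solution over $\calu$ has one over $K$.

A $K$-definable subgroup $H$ of $(\calu,+)$ is the zero set of a unique left ideal $I$ of $K[\Delta]$, and so is a $\calc$-vector space \cite{Ca}. As the additive group has trivial cohomology, $H^1_\Delta(K,H)$ is trivial iff every $K$-definable coset of $H$ has a $K$-point (\cite{DAG}, Chapter VII).

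If $F\supseteq K$ are $\Delta$-fields, the space of differentials $\Omega_{F/K}$ is an $F[\Delta]$-module, with $\delta_i(dx)=d(\delta_ix)$. If $y\in F$ is generic over $K$ in a $K$-definable coset of $H$, then $F[\Delta]dy\cong F[\Delta]/F[\Delta]I$. Recall also that a finitely generated $\Delta$-field extension of finite transcendence degree is finitely generated as a field extension.

\begin{Lemma}\label{symbol}
Let $0\neq P\in F[\Delta]$ have principal symbol $p\in F[\xi_1,\ldots,\xi_m]$, and let $M=F[\Delta]/F[\Delta]P$.
\begin{enumerate}
\item Each element $x$ of a quotient of $M$ is killed by an operator whose principal symbol is a power of $p$.
\item If $0\neq x\in M$, the derivatives of $x$ of order at most $t$ span a space of dimension at least $\binom{t+m-1}{m-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. The order filtration induces a good filtration on $F[\Delta]x$ whose graded module is killed by $p$. The radical of the annihilator of the graded module does not depend on the good filtration. Apply this to the filtration generated by $x$.

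2. The leading form of $x$ in $F[\xi]/(p)$ generates a module isomorphic to $F[\xi]/(p')$, for a nonconstant divisor $p'$ of $p$.
\end{proof}

\section{A curve and a principal homogeneous space}
Fix $m\geq2$ and $r\geq1$. Put $n=2(r+1)^{m-1}$ and define $g\geq 3$ by
$$2g-2=n.$$
Let $K_*$ be the function field over $\Q^{alg}$ of the moduli space of $n$-pointed curves of genus $g$, and $(Z;p_0,\ldots,p_{n-1})$ the generic pointed curve over $K_*$. Put $T=\{p_0,\ldots,p_{n-1}\}$ and choose a local parameter $t_j\in K_*(Z)$ at $p_j$. Let
$$K_0=K_*(a_{j,i}: 0\leq j<n,\ i\geq1),\qquad A=K_0[Z\setminus T],$$
where the $a_{j,i}$ are indeterminates. For any field $F\supseteq K_0$, the substitution $t_j=\sum_i a_{j,i}\si^i$ gives an expansion $\ep_j:F(Z)\to F((\si))$ at $p_j$. A subscript $F$ denotes extension of scalars from $K_0$ to $F$.

Call a derivation $D$ of $A$ \emph{admissible} if $DK_0\subseteq K_0$. Let $D^c$ denote its action on the coefficients of Laurent series. As $\ep_jD-D^c\ep_j$ is a $K_0$-derivation, there is a unique $x_j\in K_0((\si))$ with
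\begin{equation}\label{local}
\ep_j(Dh)=\Big(D^c+x_j\frac{d}{d\si}\Big)\ep_j(h).
\end{equation}
We call $x_j$ the \emph{component} of $D$ at $p_j$. Vector fields on $Z\setminus T$ over $K_0$ are the admissible derivations which kill $K_0$. A \emph{lift} of $D$ to $F$ is an extension of $D|K_0$ to a derivation of $F$. It acts on $A_F$ and on $F(Z)$, and (\ref{local}) remains true there.

The following is the ``Virasoro uniformization'' of \cite{Ko} and \cite{BS}. We recall the proof in the form we need.

\begin{Fact}\label{unif}
The map $D\mapsto(x_j)_j$ is a $K_0$-linear bijection from the admissible derivations onto $K_0((\si))^n$. Each element of $A$ is killed by all $D$ whose components have sufficiently large valuation.
\end{Fact}
\begin{proof}
Suppose $D$ kills $K_*[Z\setminus T]$. The values $Da_{j,i}$ are then arbitrary, and (\ref{local}) for $t_j$ reads $\sum_i(Da_{j,i})\si^i=-x_j\sum_i ia_{j,i}\si^{i-1}$. So these derivations correspond bijectively to $(\si K_0[[\si]])^n$, and $\si^{k+1}\mid x_j$ iff $Da_{j,i}=0$ for $i\leq k$.

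Modulo these, the admissible derivations form an extension of ${\rm Der}(K_*,K_0)$ by the vector fields on $Z\setminus T$, since this curve is smooth and affine. Also $(K_0((\si))/\si K_0[[\si]])^n$ is an extension of $H^1(Z_{K_0},{\mathcal T}_Z(-T))$ by the same space of vector fields. The induced map on the quotients is, up to sign, the Kodaira-Spencer map, which is an isomorphism for the generic pointed curve. Both statements follow.
\end{proof}

For $k\in\mathbb Z$ let $E_{j,k}$ be the admissible derivation with component $\si^{k+1}$ at $p_j$ and $0$ elsewhere. By Fact \ref{unif} each admissible derivation is a sum $\sum b_{j,k}E_{j,k}$ with $b_{j,k}\in K_0$, which is finite when evaluated on any given element. By (\ref{local}),
$$[E_{j,k},E_{j,l}]=(l-k)E_{j,k+l},\qquad [E_{j,k},E_{j',l}]=0\quad(j\neq j').$$
We make $K_0\subseteq A$ into $\Delta$-rings by
$$\delta_i=\sum_{j=0}^{n-1}c_{ij}E_{j,-2},\qquad c_{1j}=1,\qquad c_{ij}=j^{(r+1)^{i-2}}\quad(2\leq i\leq m),$$
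and regard $K_0$ as a $\Delta$-subfield of $\calu$. Note that $c_{2j}=j$, and that $\delta_2,\ldots,\delta_m$ have component $0$ at $p_0$. Put $c_j=(c_{1j},\ldots,c_{mj})$. Distinct monomials of a given degree $\leq r$, evaluated at $c_j$, are distinct powers of $j$ with exponent less than $n$. Hence
\begin{equation}\label{forms}
\text{no nonzero form of degree at most $r$ vanishes at all the $c_j$.}
\end{equation}

\begin{Lemma}\label{lie}
\begin{enumerate}
\item Let $\delta=\sum_l b_lE_{l,-2}$ with $b_l\in\Q$ and $b_j\neq0$, and let $k\geq3$ be odd. The Lie algebra over $\Q$ generated by $\delta$ and $E_{j,k}$ contains every $E_{j,l}$.
\item The kernel of $\delta_2$ on $K_0$ is $\Q^{alg}$.
\item Let $F$ be a finitely generated field extension of $K_0$. The $E_{j,k}$ with $k$ large have lifts to $F$ such that each element of $F(Z)$ is killed by all but finitely many of them. If $D$ is any lift of a finite $\Q$-linear combination of the $E_{j',l}$, then for large $k$ the formula for $[D,E_{j,k}]$ holds on $F$ as well as on $A$.
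\end{enumerate}
\end{Lemma}
\begin{proof}
1. Brackets with $\delta$ give all odd indices $l\leq k$. Indices $-1$ and $3$ give $2$, and indices $1$ and $2$ generate all positive ones. Brackets with $\delta$ then give $0$ and $-2$, and $-1$ and $-2$ generate all negative ones.

2. Suppose $\delta_2f=0$. By 1 and Fact \ref{unif}, $f$ is killed by all $E_{j,l}$ with $j\neq0$, and so by every admissible derivation whose component at $p_0$ has large valuation. By Riemann-Roch, any admissible derivation differs from such a one by a vector field on $Z\setminus T$. As all derivations of $K_0$ extend to $A$, they all kill $f$.

3. Write $F=K_0(z)$. Choose $k_0\geq1$ so that the algebraic locus of $z$ over $K_0$ is defined over $K'=K_*(a_{j,i}:i\leq k_0)$. The remaining $a_{j,i}$ are algebraically independent over $K'(z)$. For $k\geq k_0$, $E_{j,k}$ kills $K'$, so it has a lift killing $z$. For large $k$, both sides of the bracket formula kill $z$.
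\end{proof}

For $h\in F(Z)$ let $o_j(h)$ be the least odd exponent occurring in $\ep_j(h)$, or $\infty$ if there is none. Suppose a derivation $D$ satisfies (\ref{local}) with $x_j=c\si^{-1}$, $c\in F$. It preserves the parity of exponents at $p_j$, and
\begin{equation}\label{drop}
o_j(Dh)=o_j(h)-2\ \text{ if }c\neq0,\qquad o_j(Dh)\geq o_j(h)\ \text{ if }c=0.
\end{equation}

\begin{Lemma}\label{parity}
Let $F\supseteq K_0$ be a field, and $\omega$ a nonzero rational differential on $Z_F$, with expansion $f\,d\si$ at $p_j$. Then $f$ is not an odd series. In particular $o_j(h)<\infty$ for all $h\in F(Z)\setminus F$.
\end{Lemma}
\begin{proof}
We may assume $F$ finitely generated over $K_0$. Write $\omega=u\,dh$ and take a large odd $k$ such that the lift of $E_{j,k}$ kills $u$ and $h$. By (\ref{local}), $E_{j,k}^cf=-(\si^{k+1}f)'$. If $f$ were odd, the left side would be odd and the right side even and nonzero. For the last statement take $\omega=dh$.
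\end{proof}

We will use four subspaces of $A$:
\begin{align*}
N&=\{h: \text{no }\ep_j(h)\text{ contains a negative even power of }\si\},\\
B&=\{h: \text{no }\ep_j(h)\text{ with $j\neq0$ contains a negative even power of }\si\},\\
N^+&=\{h\in B: h\text{ is regular at }p_0\},\qquad R=K_0[Z\setminus\{p_0\}].
\end{align*}
So $K_0\subseteq N^+\subseteq N\subseteq B$ are $K_0[\Delta]$-modules, and $R\subseteq B$.

\begin{Lemma}\label{module}
\begin{enumerate}
\item For any $f\in K_0((\si))$ and $e\geq0$ there is $h\in B$ with $\ep_0(h)\equiv f\pmod{\si^e}$.
\item $N$, $N^+$ and $R$ are finitely generated modules over $K_0[\delta_1]$, $K_0[\delta_2]$ and $K_0[E_{0,-2}]$ respectively.
\item If $F\supseteq K_0$ is a $\Delta$-field and $h\in N_F\setminus F$, then $F[\Delta]h$ has finite codimension in $N_F$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. It is enough that the principal parts $\si^{-1},\si^{-3},\ldots$ at $p_1$ span $H^1(Z_{K_0},{\mathcal O}(-ep_0))$. If not, Serre duality gives a nonzero differential, regular at $p_1$, whose expansion there has no even exponent. This contradicts Lemma \ref{parity}.

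2. In each case the derivation has nonzero component at all points where poles are allowed. Filter the module by the condition that all poles have order at most $2e$. The graded pieces have dimension at most $2n$, and for $e\geq1$ the derivation induces a $K_0$-linear injection of each into the next. These injections are eventually bijective.

3. All $o_l(h)$ are finite. Fix $j$ and put $\Pi=\prod_{l\neq j}(\delta_2-l\delta_1)$. By (\ref{drop}), $\Pi$ lowers $o_j$ by exactly $2(n-1)$, and each other $o_l$ by at most $2(n-2)$. Apply to $h$ a high power of $\Pi$ and then the powers of $\delta_1$. For each large odd $e$ we obtain an element of $F[\Delta]h$ with a pole of order exactly $e$ at $p_j$ and poles of smaller order elsewhere. As $j$ was arbitrary, every element of $N_F$ is congruent modulo $F[\Delta]h$ to one with poles of bounded order.
\end{proof}

If $\psi$ is a $K_0$-linear map from a $D$-stable subspace of $A$ to $F$, and a lift of $D$ to $F$ is given, put
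$$D\cdot\psi=D\circ\psi-\psi\circ D.$$
This is again $K_0$-linear, and $[D,D']\cdot\psi=D\cdot(D'\cdot\psi)-D'\cdot(D\cdot\psi)$. We say that $\psi$ \emph{commutes} with $D$ if $D\cdot\psi=0$. Let $[h]_e$ be the coefficient of $\si^e$ in $\ep_0(h)$. The next lemma is the reason for taking $n=2g-2$.

\begin{Lemma}\label{kappa}
There is a $K_0$-linear map $\kappa:A\to K_0$ which commutes with all $E_{j,-2}$ and satisfies $\kappa(1)=0$ and $(E_{0,k}\cdot\kappa)(h)=-k(k+2)[h]_{-k}$.
\end{Lemma}
\begin{proof}
For $q\in T$ let $\mu_q=\si\,d\si$. For other $q\in Z(K_0^{alg})$ let $\mu_q$ be the differential of a local parameter. Fix a nonzero rational differential $\omega$ over $K_0$ and put
$$\kappa(h)=\sum_q\Res_q\ h\,d\log(\omega/\mu_q).$$
The term at $q\notin T$ is ${\rm ord}_q(\omega)h(q)$. So the sum is finite and lies in $K_0$, and $\kappa(1)=2g-2-n=0$.

An admissible $D$ acts on differentials by $D(u\,dv)=Du\,dv+u\,dDv$. Locally this is the action on coefficients plus an exact differential, so it commutes with residues. Hence
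$$(D\cdot\kappa)(h)=\sum_q\Res_q\ h\,d(D\omega/\omega)-\sum_q\Res_q\ h\,d(D\mu_q/\mu_q).$$
The first sum vanishes by the residue theorem. In the second, the differentials at $q\notin T$ are regular, while at $q=p_j$ we have $D\mu_q/\mu_q=(\si x_j)'/\si$. For $x_j=\si^{k+1}$ this is $(k+2)\si^k$, and the lemma follows.
\end{proof}

\begin{Definition}
$V$ is the set of $\Delta$-$K_0$-algebra homomorphisms $A\to\calu$. $W$ is the set of $K_0[\Delta]$-linear maps $\varphi:N\to\calu$ with $\varphi(1)=1$, and $W_0$ is the group of those with $\varphi(1)=0$.
\end{Definition}

We view $V$ as a Kolchin closed subset of the curve $Z\setminus T$. It is infinite, since the $\Delta$-field $K_0(Z)$ embeds in $\calu$ over $K_0$. Differential polynomials restrict on $V$ to regular functions of the curve, so $V$ is strongly minimal. Evaluating at finitely many generators of $N$, we view $W_0$ as a $K_0$-definable subgroup of a power of $(\calu,+)$, and $W$ as a $K_0$-definable coset of it. Restriction to $N$ maps $V$ into $W$. Note that $K_0\langle\varphi\rangle=K_0(\varphi(N))$.

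\begin{Proposition}\label{key}
Let $\varphi\in W$, and suppose $F=K_0\langle\varphi\rangle$ has finite transcendence degree over $K_0$. Then $V(F^{alg})\neq\emptyset$.
\end{Proposition}
\begin{proof}
We will extend $\varphi$ to $B$, correct it by a multiple of $\kappa$, and show that the result is supported at finitely many points of $Z$.

Write $E_k$ for $E_{0,k}$ and $\partial$ for $E_{0,-2}$. For large $k$, lift the $E_{j,k}$ to $F$ by Lemma \ref{lie}(3). Let $F_2$ be the kernel of $\delta_2$ on $F$. It is linearly disjoint from $K_0$ over the $\delta_2$-constants of $K_0$. So by Lemma \ref{lie}(2) it has finite transcendence degree over $\Q$. Therefore, for all large $k$,
\begin{equation}\label{large}
E_k\text{ kills }F_2,\quad\text{and}\quad E_k\cdot\varphi\text{ vanishes on }N^+.
\end{equation}
For the second statement, note that $E_k$ preserves $N^+$, and that for large $k$ the map $E_k\cdot\varphi$ commutes with $\delta_2$ and kills a finite set of $K_0[\delta_2]$-generators of $N^+$.

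\vspace{2mm}\noindent
{\em Claim 1.} $E_0$ and $\partial$ have lifts to $F$ which commute with $\varphi$ and kill $F_2$. These satisfy $[\partial,\delta_i]=0$ and $[\partial,E_0]=2\partial$.

\noindent{\em Proof.} Take $k$ large and even, so that $E_k$ preserves $N$. Put $D_i=({\rm ad}\,\delta_1)^iE_k$ and $\psi_i=D_i\cdot\varphi$. Then $\psi_{i+1}=\delta_1\cdot\psi_i$. On $A$, $D_i$ is a nonzero rational multiple of $E_{k-2i}$ for $k-2i\geq-2$, and is zero for larger $i$. In the latter case $D_i$ is a $K_0$-derivation of $F$, and $\psi_i=D_i\circ\varphi$. Hence the $\psi_i$ span a finite-dimensional $F$-vector space.

Suppose $\psi_0\neq0$. By (\ref{large}) there is a largest valuation $e$ at $p_0$ of an $h\in N$ with $\psi_0(h)\neq0$. It is negative, hence odd. By induction, using (\ref{local}), $\psi_i$ vanishes on the elements of valuation $>e+2i$ at $p_0$, and on no element of valuation exactly $e+2i$. By Lemma \ref{module}(1), $N$ has elements of every odd valuation at $p_0$. So the $\psi_i$ are linearly independent, a contradiction.

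Thus all $\psi_i$ vanish, and suitable multiples of $D_{k/2}$ and $D_{k/2+1}$ are lifts of $E_0$ and $\partial$ commuting with $\varphi$. They kill $F_2$, because $E_k$ kills it and $\delta_1$ preserves it. In each bracket relation, the difference of the two sides is zero on $A$ and commutes with $\varphi$. So it kills $F=K_0(\varphi(N))$. This proves the claim.

\vspace{2mm}
Let $\Delta'=\{\delta_1-\partial,\delta_2,\ldots,\delta_m\}$. Its elements have component $0$ at $p_0$. Fix from now on an odd $k\geq3$ so large that (\ref{large}) holds and that, on $F$, $E_k$ commutes with $\Delta'$ and $[E_0,E_k]=kE_k$. For $e\geq1$ choose $h_e\in B$ with principal part $\si^{-e}$ at $p_0$. The $h_e$ form a basis of $B$ modulo $N^+$, and
\begin{equation}\label{he}
Dh_e\in N^+\quad(D\in\Delta'),\qquad E_0h_e+eh_e\in N^+.
\end{equation}

\noindent
{\em Claim 2.} $\varphi$ extends to a $K_0$-linear map $B\to F$ commuting with $\partial$, $E_0$ and $\Delta'$.

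\noindent{\em Proof.} Let $h=h_{k+2}\in N$ and $u=E_kh\in B$. The principal part of $u$ at $p_0$ is $-(k+2)\si^{-2}$. So the $\partial^iu$, $i\geq0$, form a basis of $B$ modulo $N$. Define
$$\varphi(\partial^iu)=\partial^iE_k\varphi(h).$$
The extension commutes with $\partial$, and $E_k\cdot\varphi$ vanishes on $N^++K_0h$.

Let $D\in\Delta'\cup\{E_0\}$, so that $[D,E_k]=cE_k$ with $c\in\{0,k\}$. As $D\varphi(h)=\varphi(Dh)$, we get from (\ref{he}) that
$$(D\cdot\varphi)(u)=DE_k\varphi(h)-\varphi(DE_kh)=(E_k\cdot\varphi)(Dh+ch)=0.$$
Also $D\cdot\varphi$ vanishes on $N$, and it commutes with $\partial$ because $[\partial,D]$ is a multiple of $\partial$. So it vanishes on $B$, proving the claim.

\vspace{2mm}\noindent
{\em Claim 3.} There is a $K_0$-linear $\chi:B\to F$ with $\chi(1)=1$ which commutes with $\Delta$, $\partial$ and $E_k$.

\noindent{\em Proof.} Put $\psi=E_k\cdot\varphi$ on $B$, and $\alpha_e=\psi(h_e)$. Then $\psi$ vanishes on $N^+$, commutes with $\Delta'$, and satisfies $E_0\cdot\psi=k\psi$. By (\ref{he}), $\alpha_e$ is killed by $\Delta'$. So it lies in $F_2$, and is also killed by $E_0$, $\partial$ and $E_k$. By (\ref{he}) again,
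$$k\alpha_e=E_0\alpha_e-\psi(E_0h_e)=e\alpha_e.$$
Hence $\psi(h)=\alpha_k[h]_{-k}$ for all $h\in B$. By Lemma \ref{kappa}, $\chi=\varphi+\frac{\alpha_k}{k(k+2)}\kappa$ is as required.

\vspace{2mm}
Extend $\chi$ linearly to a map $B_{F^{alg}}\to F^{alg}$. It still commutes with $\Delta$.

\vspace{2mm}\noindent
{\em Claim 4.} $\chi$ vanishes on a nonzero ideal of $R_{F^{alg}}$.

\noindent{\em Proof.} By Claim 3 and Lemma \ref{lie}(1), each $E_{0,l}$ has a lift $\tilde E_{0,l}$ to $F$ commuting with $\chi$. For $j\neq0$ let $\tilde E_{j,l}$ be the lift from Lemma \ref{lie}(3). For $l$ at least some $l_0\geq0$, it commutes with $\partial$, and kills a finite set of $K_0[\partial]$-generators of $R$ together with their images under $\chi$. So it commutes with $\chi|R$.

Let $\mathfrak v$ be the nonzero $R$-module of vector fields on $Z\setminus\{p_0\}$ over $K_0$ which vanish to order $>l_0$ at $p_1,\ldots,p_{n-1}$. Write $\theta\in\mathfrak v$ as $\sum b_{j,l}E_{j,l}$, and put $\tilde\theta=\sum b_{j,l}\tilde E_{j,l}$. This sum is finite on each element of $K_0$. It is also finite on each $\chi(h)$ with $h\in R$, since $\tilde E_{j,l}\chi(h)=\chi(E_{j,l}h)$. So $\tilde\theta$ is a $K_0$-derivation from $F'=K_0(\chi(R))$ to $F$, and $\tilde\theta\chi(h)=\chi(\theta h)$ for $h\in R$.

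Now $\Omega_{F'/K_0}$ is finite-dimensional. Hence there are $f_i\in R$, linearly independent modulo $K_0$, and $\beta_i\in F'$, not all zero, with $\sum \beta_i\,d\chi(f_i)=0$. Then $f=\sum \beta_if_i\in R_F$ is nonconstant. Extending vector fields $F$-linearly, we have
$$\chi(\theta f)=\sum \beta_i\tilde\theta\chi(f_i)=0\qquad(\theta\in\mathfrak v).$$
Fix $0\neq\theta\in\mathfrak v$ and apply this to $a\theta$ for $a\in R$. We see that $\chi$ kills the ideal generated by $\theta f\neq0$. This proves the claim.

\vspace{2mm}
By Claim 4 and the Chinese remainder theorem, on $R_{F^{alg}}$ we have $\chi=\sum_{q\in S}\chi_q$ for a finite set $S\subseteq Z(F^{alg})\setminus\{p_0\}$. Here, for some $e_q\geq0$, the functional $\chi_q$ kills the functions of valuation $>e_q$ at $q$ and none of valuation exactly $e_q$. As $\chi(1)=1$, there is some $q\in S$.

We show that $q\in V$. If not, one of two things happens. Either $q\in T$, and we put $\delta=\delta_1$ and $e=e_q+2$. Or $q\notin T$ and some $\delta\in\Delta$ does not preserve the maximal ideal of $q$, and we put $e=e_q+1$. Choose $h\in R_{F^{alg}}$ of valuation exactly $e$ at $q$, and of very large valuation at the other points of $S\cup\{p_1,\ldots,p_{n-1}\}$. In both cases $\delta h$ lies in $R_{F^{alg}}$, has valuation exactly $e_q$ at $q$, and has large valuation at the other points of $S$. So $\chi(h)=0$ and $\chi(\delta h)\neq0$, which is impossible as $\chi$ commutes with $\delta$.
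\end{proof}

\section{Main results}
In this section $K$ denotes a small $\Delta$-subfield of $\calu$ containing $K_0$. We first show that Galois extensions cannot produce points of $V$.

\begin{Lemma}\label{indep}
\begin{enumerate}
\item Any $s$ distinct points of $V$ have transcendence degree $s$ over $K_0$. In particular $V\cap\acl(K_0)=\emptyset$.
\item The same holds over $K$ whenever $V\cap\acl(K)=\emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $w=(w_1,\ldots,w_s)$ be the points, and $J$ their ideal in $A\otimes_{K_0}\cdots\otimes_{K_0}A$. Admissible derivations act on this ring. The ideal $J$ is stable under $\delta_1$, and under $E_{j,k}$ for large $k$, as these kill a finite set of generators. By Lemma \ref{lie}(1) it is stable under all $E_{j,l}$, hence under all admissible derivations. In particular, for each vector field $\theta$ on $Z\setminus T$, the vector $(\theta(w_1),\ldots,\theta(w_s))$ is tangent to the locus of $w$ at its generic point $w$. The curve is affine and the $w_i$ are distinct, so these vectors span a space of dimension $s$.

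2. Take a Morley sequence $w^1,w^2,\ldots$ in $\tp(w/\acl(K))$. All points of $V$ occurring in it are distinct, as none is algebraic over $K$. For large $t$, $w^{t+1}$ is independent from $K$ over $K_0,w^1,\ldots,w^t$. So the transcendence degree of $w$ over $K$ is that of $w^{t+1}$ over $K_0(w^1,\ldots,w^t)$, which is $s$ by 1.
\end{proof}

\begin{Lemma}\label{avoid}
Suppose $V\cap\acl(K)=\emptyset$.
\begin{enumerate}
\item Let $X,X'$ be $K$-definable sets with $X'\subseteq\acl(K,c,X)$ for a finite tuple $c$. If $V\cap\acl(K,X)=\emptyset$, then $V\cap\acl(K,X')=\emptyset$.
\item If $K\langle b\rangle$ is generalized strongly normal over $K$, then $V\cap\acl(K,b)=\emptyset$.
\item If $C$ is a $K$-definable field of constants, then $V\cap\acl(K,C)=\emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
All points of $V$ have the same type over $K$. So if $X$ is $K$-definable and $\acl(K,X)$ meets $V$, then it contains $V$.

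1. Otherwise $V\subseteq\acl(K,c,X)$. Choose distinct $w_1,w_2,\ldots$ in $V$, and a countable $X_0\subseteq X$ with all $w_i\in\acl(K,c,X_0)$. By Lemma \ref{indep}(2) the $w_i$ are independent and nonalgebraic over $K\langle X_0\rangle$. So the types of $c$ over $K,X_0,w_1,\ldots,w_i$ form an infinite forking chain, contradicting superstability.

2. Let the extension be $X$-strongly normal, and suppose $w\in V\cap\acl(K,b)$. By 1, applied to the set $X'$ of realizations of $\tp(b/K)$, $\acl(K,X)$ meets $V$. So it contains $w$. By Fact \ref{cp}(1), $w\in\acl(K)$, a contradiction.

3. Suppose $V\subseteq\acl(K,C)$. Choose $0\neq D=\sum b_i\delta_i\in K\Delta$ whose kernel $C'$ contains $C$, and put $K'=K^{\rm diff}$. By Fact \ref{cp}(3) the field $K'(C')$ is a $\Delta$-field. Take $w\in V\setminus V(K')$, and $u_1,\ldots,u_s\in C'$ with $s$ minimal such that $w$ is algebraic over $K'(u_1,\ldots,u_s)$.

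The field $F=K'(u_1,\ldots,u_{s-1})^{alg}$ is closed under $D$, and $F(w)\cong F(Z)$. The element $u_s$ is algebraic over $F(w)$ and not in $F$. The coefficients of its minimal polynomial over $F(w)$ are killed by $D$, so $Dh=0$ for some $h\in F(Z)\setminus F$. But by (\ref{forms}), the component $(\sum_ib_ic_{ij})\si^{-1}$ of $D$ is nonzero for some $j$. This contradicts (\ref{drop}) and Lemma \ref{parity}.
\end{proof}

We turn to $W$. Call $\varphi\in W$ \emph{free} over $K$ if its values on a basis of $N$ modulo $K_0$ are algebraically independent over $K$.

\begin{Lemma}\label{W}
\begin{enumerate}
\item Each $\varphi\in W$ is either free over $K$ or of finite transcendence degree over $K$.
\item If $\varphi\in W$ and $\tp(\varphi/K_0)$ is isolated, then $\varphi$ has finite transcendence degree over $K_0$.
\item $W_0$ has infinite dimension over $\calc$, and has $U$-rank $\omega$.
\end{enumerate}
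\end{Lemma}
\begin{proof}
1. Let $F=K\langle\varphi\rangle$. The map $h\mapsto d\varphi(h)$ extends to a surjective $F[\Delta]$-homomorphism $N_F/F\to\Omega_{F/K}$. If it is injective, $\varphi$ is free. Otherwise its image is finite-dimensional, by Lemma \ref{module}(3).

2. Suppose $\varphi$ is free over $K_0$. By quantifier elimination, the isolating formula holds of every $\varphi'\in W$ with $p(\varphi'(f_1),\ldots,\varphi'(f_s))\neq0$, for some nonzero polynomial $p$ and some linearly independent $1,f_1,\ldots,f_s\in N$. As $V$ is Zariski dense in $Z$, there are $w_0,\ldots,w_s\in V$ whose images under $(f_1,\ldots,f_s)$ are affinely independent. So the formula holds of $\varphi'=\sum\lambda_i\,w_i|N$ for suitable $\lambda_i\in\Q$ with sum $1$. But $\varphi'$ has finite transcendence degree, so it cannot have the type of $\varphi$.

3. The argument for 2 gives arbitrarily large affinely independent subsets of $W$. So $W_0$ has infinite dimension over $\calc$, and therefore infinite rank. By 1, each forking extension of a type in $W$ has finite rank.
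\end{proof}

Fix $h_*\in N\setminus K_0$ and put
$$G=\{\varphi(h_*):\varphi\in W_0\},\qquad Y=\{\varphi(h_*):\varphi\in W\}.$$
Then $G$ is a $K_0$-definable subgroup of $(\calu,+)$, and $Y$ is a $K_0$-definable coset of $G$. By Lemma \ref{module}(3), the kernel of $W_0\to G$ has finite dimension over $\calc$. So $G$ has $U$-rank $\omega$. The coset $Y$ will be our nontrivial $PHS$. The next lemma is needed only for (iii) and (iv).

\begin{Lemma}\label{generic}
Let $H$ be a $K$-definable subgroup of $(\calu,+)$, and let $y$ be generic over $K$ in a $K$-definable coset of $H$. Assume that for some nonzero $P\in K[\Delta]$ one of the following holds:
\begin{enumerate}
\item[(a)] $P$ has order at most $r$ and kills $H$, and $H$ has no proper definable subgroup of finite codimension over $\calc$;
\item[(b)] $m\geq3$ and $H=\ker P$.
\end{enumerate}
Then $y$ is independent over $K$ from every $\varphi\in W$.
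\end{Lemma}
\begin{proof}
Let $F=K\langle y,\varphi\rangle$. Let $\Omega_y$ and $\Omega_\varphi$ be the submodules of $\Omega_{F/K}$ generated by $dy$ and by $d\varphi(N)$. If $y$ and $\varphi$ are dependent, there is a nonzero $x\in\Omega_y\cap\Omega_\varphi$. As in Lemma \ref{W}(1), $\Omega_\varphi$ is finite-dimensional or isomorphic to $N_F/F$.

Assume (a). Then $F[\Delta]x$ is infinite-dimensional over $F$. Indeed, a finite basis $Q_1dy,\ldots,Q_sdy$ would give a nonzero homomorphism $(Q_1,\ldots,Q_s)$ from $H$ to the solution space of a finite-dimensional $F[\Delta]$-module, and that space is finite-dimensional over $\calc$. So $\Omega_\varphi\cong N_F/F$, and $x$ is the class of some $h\in N_F\setminus F$. By Lemma \ref{symbol}(1), $Qh\in F$ for some $Q$ whose principal symbol is a power of that of $P$. By (\ref{forms}) this symbol is nonzero at some $c_j$. Then (\ref{local}) gives $o_j(Qh)=o_j(h)-2\,{\rm ord}\,Q<\infty$, a contradiction.

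Assume (b). Each $\delta_i$ raises orders of poles by at most $2$. So the derivatives of order at most $t$ of an element of $\Omega_\varphi$ span a space of dimension $O(t)$. As $\Omega_y\cong F[\Delta]/F[\Delta]P$ and $m\geq3$, this contradicts Lemma \ref{symbol}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a countable algebraically closed $\Delta$-field $K\supseteq K_0$ \emph{good} if $V(K)=\emptyset$ and every $\varphi\in W$ whose type over $K$ is isolated has finite transcendence degree over $K_0$. By Lemmas \ref{indep}(1) and \ref{W}(2), $K_0^{alg}$ is good. The union of a countable chain of good fields is good. If $K$ is good, then so are the following extensions.
\begin{itemize}
\item $\acl(K,b)$, where $\tp(b/K)$ is isolated and $V\cap\acl(K,b)=\emptyset$. This is by transitivity of isolation.
\item $\acl(K,y)$, where $y$ is as in Lemma \ref{generic}. Indeed, $y$ is independent from each $w\in V$, since $w$ is interalgebraic with $w|N\in W$. So no point of $V$ is added. If $\varphi\in W$ has isolated type over $\acl(K,y)$, then this type does not fork over $K$, so $\tp(\varphi/K)$ is isolated by the open mapping theorem.
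\end{itemize}
The usual countable chain construction gives a good $K$ such that each formula over $K$ with a solution in a good extension of $K$ has a solution in $K$. In particular,
\begin{quote}
$(*)$ if $\tp(b/K)$ is isolated and $V\cap\acl(K,b)=\emptyset$, then $b$ is in $K$.
\end{quote}
Together with parts 1 and 3 of Lemma \ref{avoid}, this gives
\begin{quote}
$(**)$ if $X'$ is $K$-definable and internal to a $K$-definable field of constants, then $X'(K^{\rm diff})=X'(K)$.
\end{quote}

Now (i) follows from $(*)$, Fact \ref{cp}(1) and Lemma \ref{avoid}(2). For (ii), apply $(**)$ to $C$ itself, and to the set of invertible solutions of a system $D_iZ=A_iZ$, which is a coset of a general linear group over $C$.

For (iii), let $X$ be a $K$-definable coset of $H$. By the descending chain condition, $H$ has a smallest definable subgroup $H'$ of finite codimension over $\calc$, and $H'$ is $K$-definable. The set $X/H'$ is internal to $\calc$, so has a $K$-point by $(**)$. Thus $X$ contains a $K$-definable coset of $H'$. As $H'$ satisfies (a) of Lemma \ref{generic}, this coset has a point in a good extension of $K$, hence in $K$. In the same way (b), applied to the coset defined by $Py=a$, gives (iv).

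Finally suppose $y\in Y(K)$. The set $\{\varphi\in W:\varphi(h_*)=y\}$ is a $K$-definable affine space of finite dimension over $\calc$. By $(**)$ it contains a $K$-point $\varphi$. As $K$ is good, $\varphi$ has finite transcendence degree over $K_0$. By Proposition \ref{key}, $V$ has a point in $K_0\langle\varphi\rangle^{alg}\subseteq K$, a contradiction. So $Y(K)=\emptyset$, and $H^1_\Delta(K,G)\neq\{1\}$.
\end{proof}

\section{The case of two derivations}
Here $K$ is an arbitrary $\Delta$-subfield of $\calu$. We use the theorem of Minchenko and Ovchinnikov in the following form.

\begin{Fact}\label{mo} (\cite{MO}, Theorem 3.1.) $K$ has (T) iff the following hold.
\begin{enumerate}
\item $K$ is algebraically closed.
\item For commuting $D_1,\ldots,D_s\in K\Delta$, every matrix system $D_iZ=A_iZ$ over $K$ with an invertible solution over $\calu$ has one over $K$.
\item Every system of linear, possibly inhomogeneous, differential equations in one unknown over $K$ with a solution in $\calu$ has one in $K$.
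\end{enumerate}
\end{Fact}

We also need a standard property of ${\mathcal D}=K[\delta_1,\delta_2]$ (\cite{Bj}, Chapter 2). It is a Noetherian domain, Auslander regular of global dimension $2$. If $M$ is a finitely generated module with ${\rm Ext}^2(M,{\mathcal D})\neq0$, then ${\rm Ext}^2({\rm Ext}^2(M,{\mathcal D}),{\mathcal D})$ is nonzero, is finite-dimensional over $K$, and embeds in $M$. So a finitely generated module with no nonzero finite-dimensional submodule has projective dimension at most $1$.

\begin{proof}[Proof of Theorem \ref{two}]
The conditions are necessary by Fact \ref{mo}. Conversely, assume them. The constants of $K$ are algebraically closed, so every integrable system $\delta_1Z=A_1Z$, $\delta_2Z=A_2Z$ has a $PV$ extension, and hence an invertible solution over $K$. In other words, every $\mathcal D$-module of finite dimension over $K$ is a direct sum of copies of $K$.

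\vspace{2mm}\noindent
{\em Claim.} $K$ is an injective $\mathcal D$-module.

\noindent{\em Proof.} By Baer's criterion we need ${\rm Ext}^1(M,K)=0$ for finitely generated $M$. This holds when $M$ is finite-dimensional, since an extension of $M$ by $K$ is then semisimple. Factoring out the largest finite-dimensional submodule, we may thus assume that $M$ has projective dimension at most $1$. Then
$${\rm Ext}^1(M,K)\cong{\rm Ext}^1(M,{\mathcal D})\otimes_{\mathcal D}K.$$
The right module ${\rm Ext}^1(M,{\mathcal D})$ is torsion, as it vanishes over the skew field of fractions of $\mathcal D$. Given $x$ in it and $a\in K$, choose $P\neq0$ with $xP=0$, and $b\in K$ with $Pb=a$. Then $x\otimes a=xP\otimes b=0$. This proves the claim.

\vspace{2mm}
So there is a $\mathcal D$-linear retraction $\calu\to K$. Applying it to a solution, we see that every consistent linear system over $K$, in any number of unknowns, has a solution in $K$. In particular condition 3 of Fact \ref{mo} holds.

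It remains to check condition 2. If the $D_i$ span $K\Delta$, the system is equivalent to an integrable one as above. If they are all zero there is nothing to prove. Otherwise, after possibly exchanging $\delta_1$ and $\delta_2$, the system is equivalent to a single equation $(\delta_1+a\delta_2)Z=AZ$. Let $Z$ be an invertible solution over $\calu$, and $B=(\delta_2Z)Z^{-1}$. Then
\begin{equation}\label{sys}
\delta_1Z=(A-aB)Z,\qquad\delta_2Z=BZ.
\end{equation}
The integrability condition for (\ref{sys}) is
$$\delta_1B-\delta_2(A-aB)=AB-BA,$$
a consistent \emph{linear} system over $K$ in the entries of $B$. So it has a solution $B$ over $K$. For this $B$, (\ref{sys}) has an invertible solution over $K$, and this solves the original equation.
\end{proof}

By Theorem \ref{main}(iii), it is not enough in Theorem \ref{two} to test operators of bounded order. By Theorem \ref{main}(iv), Theorem \ref{two} fails for every $m\geq3$, even with classical $PV$ extensions replaced by arbitrary generalized strongly normal extensions.

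\end{document}
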